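\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{An Elementary Proof of Hypergraph Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph removal, regularity, measured structures}

\begin{abstract}
We give a short, self-contained, finitary proof of the hypergraph removal lemma. The boxes on which a partition is irregular are collected greedily into a small exceptional set. Once this set is cut out, the counting lemma is a single induction on the faces of the hypergraph being counted. We also obtain the infinitary removal theorem of Goldbring and Towsner.
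\end{abstract}

\maketitle

\section{Introduction}

Removal lemmas have linked extremal graph theory to additive combinatorics since the work of Ruzsa and Szemer\'edi on triangles \cite{RS}. The general statement, which implies Szemer\'edi's Theorem, is due to Gowers \cite{G} and, independently, to Nagle, R\"odl, Schacht, and Skokan \cite{NRS,RSk}:

\begin{thm}[Hypergraph Removal]\label{main}
Let $(W,F)$ be a finite $k$-uniform hypergraph and let $\epsilon>0$. For some $\delta>0$, every finite $k$-uniform hypergraph $(V,E)$ containing at most $\delta|V|^{|W|}$ copies of $(W,F)$ has a set of at most $\epsilon|V|^k$ edges whose deletion destroys all the copies.
\end{thm}

The original proofs have been simplified in two directions. Tao \cite{T06} and Ishigami \cite{I} found shorter finitary arguments. Their counting lemmas control the error terms by applying Cauchy--Schwarz in a way which duplicates vertices, so that one must count a family of larger auxiliary hypergraphs along with the given one. The other direction, taken by Tao \cite{T07}, Elek and Szegedy \cite{ES}, and Goldbring and Towsner \cite{GT} (see also \cite{To18,To21}), passes to a limit. One then has to construct the limit measure, prove relative independence of certain $\sigma$-algebras, prove an infinitary removal theorem, and transfer it back.

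The obstacle to a more direct argument is the following. Suppose that we build copies of $(W,F)$ by imposing conditions first on single vertices, then on pairs, and so on. A regularity lemma says that each condition behaves randomly apart from a small proportion of exceptions. However, the partial copies built so far may be a far smaller proportion of the relevant tuples, and so they might all be exceptional.

In this paper we deal with this by making the exceptions into actual sets and cutting them out, at every arity, before we count. Each remaining condition then satisfies an \emph{upper} bound on every box, with negligible error. This bound applies in particular to the partial copies which are exceptional for some later condition. Thus each new condition thins out the exceptional partial copies at the same rate, up to an absolute constant, as it thins out all partial copies, and the exceptional ones remain a minority. We need no limit object, no uniformity norms, and no auxiliary hypergraphs. The only tools are the usual mean square increment and K\H{o}nig's lemma.

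The closest earlier proof is that of \cite{T06}, from which we take the use of one partition for each set of coordinates, the measurement of regularity against boxes, and the outline of the final deletion argument. The mean square increment is Szemer\'edi's \cite{Sz}, selecting boxes one at a time goes back to Frieze and Kannan \cite{FK}, and an error depending on the size of the partition appears in \cite{AFKS}. The idea that changing a few edges buys very strong regularity underlies the regular approximation lemma of R\"odl and Schacht \cite{RSc}. What we add is the form of regularity in Definition \ref{regular}, its greedy construction, and the induction in Lemma \ref{counting}. We claim no improvement in the dependence of $\delta$ on $\epsilon$.

Section \ref{sec:boxes} contains the definitions, and Sections \ref{sec:reg} and \ref{sec:count} prove the regularity and counting lemmas. In Section \ref{sec:removal} we deduce both removal statements of \cite[Section 7.3]{GT}: Theorem \ref{main} and its infinitary version over an elementary substructure.

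Throughout, $n$ is a fixed positive integer, and $I$ and $J$ range over the nonempty subsets of $[1,n]:=\{1,\ldots,n\}$. We write $\partial I$ for the family of all nonempty proper subsets of $I$, and $x_I$ for the restriction of a tuple $x$ to $I$.

\section{Boxes and Partitions}\label{sec:boxes}

\begin{conv}\label{setting}
Let $V$ be a nonempty finite set, let $X=V^n$, and let $\mu$ be the normalized counting measure on $X$. An \emph{$I$-set} is a subset of $X$ for which membership of $x$ depends only on $x_I$.

For the sake of Corollary \ref{infinitary} alone, we also allow $V$ to be the universe of a measured structure with probability measures, as recalled in Section \ref{sec:measured}. In that case $I$-sets are required to be definable with parameters from $V$. We only ever form finite Boolean combinations and fix coordinates, so all our sets remain definable.
\end{conv}

We write $\mu(C\mid D)=\mu(C\cap D)/\mu(D)$, taking this to be $0$ when $\mu(D)=0$. If $\cQ$ is a finite partition of $X$, then $\cQ(x)$ is the cell containing $x$, and $\E(\chi_C\mid\cQ)$ is the function $x\mapsto\mu(C\mid\cQ(x))$. This is the orthogonal projection of $\chi_C$, in $L^2(\mu)$, onto the functions constant on each cell.

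\begin{df}
An \emph{$I$-box} is a set $\bigcap_{J\in\partial I}Y_J$, where each $Y_J$ is a $J$-set, called the \emph{$J$-side} of the box. (An empty intersection is $X$.)

A \emph{system} $\cP$ consists of a finite partition $\cP_I$ of $X$ into $I$-sets for every $I$. Its \emph{size} is $\max_I|\cP_I|$. We write $\cP_{<I}$ for the common refinement of the $\cP_J$ with $J\in\partial I$; when $|I|=1$, this is $\{X\}$. A system $\cP'$ \emph{refines} $\cP$ if each $\cP'_I$ refines $\cP_I$.
\end{df}

\begin{df}\label{regular}
Let $\alpha,\eta>0$, let $\cP$ be a system, and set $\theta_I=\alpha/|\cP_I|$. We say that $\cP$ is \emph{$(\alpha,\eta)$-regular} if for every $I$ there is an $I$-set $R_I$, the \emph{exceptional set}, such that $\mu(R_I)\leq\alpha$ and
\begin{equation}\label{reg}
\bigl|\mu\bigl(C\cap(U\setminus R_I)\bigr)-\mu(C\mid D)\,\mu(U\setminus R_I)\bigr|\leq\theta_I\,\mu(U\setminus R_I)+\eta
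\end{equation}
for all $C\in\cP_I$, all $D\in\cP_{<I}$, and all $I$-boxes $U\subseteq D$.
\end{df}

The product structure of $\mu$ enters through the next observation.

\begin{lemma}\label{slice}
In an $(\alpha,\eta)$-regular system, \eqref{reg} also holds whenever $U\subseteq D$ is a finite intersection of sets, each of which is a $J$-set for some $J\not\supseteq I$.
\end{lemma}
\begin{proof}
For $z\in V^{[1,n]\setminus I}$, let $U^z=\{x\in X:(x_I,z)\in U\}$. Fixing $z$ in this way leaves $D$ unchanged, and it turns a $J$-set into a $(J\cap I)$-set, or into $X$ or $\emptyset$ if $J\cap I=\emptyset$. So $U^z$ is either empty or an $I$-box contained in $D$, and in both cases it satisfies \eqref{reg}.

For any $I$-set $Y$, Fubini's theorem shows that $\mu(Y\cap U)$ is the average of $\mu(Y\cap U^z)$ over $z$. Apply this to $Y=C\setminus R_I$ and $Y=X\setminus R_I$, and use the triangle inequality.
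\end{proof}

\section{The Regularity Lemma}\label{sec:reg}

\begin{lemma}\label{regularity}
Let $\alpha>0$ and $f:\mathbb{N}^{>0}\to(0,1)$. There is a $K^*$, depending only on $n,\alpha,f$, such that every system of size at most $2$ has, for some $K\leq K^*$, an $(\alpha,f(K))$-regular refinement of size at most $K$.
\end{lemma}
\begin{proof}
Set $K_0=2$ and $K_{t+1}=2^{\lceil1/f(K_t)\rceil}K_t$. We refine the system in stages. At stage $t$ we have a system $\cP$ of size at most $K_t$, and we put $\eta=f(K_t)$.

For each $I$, start with $R_I=\emptyset$ and, as long as \eqref{reg} fails for some $C,D,U$, replace $R_I$ by $R_I\cup U$. Let $C_j,D_j,U_j$ be the sets used at the $j$-th step, and let $S_j=U_j\setminus\bigcup_{i<j}U_i$. Then
\begin{equation}\label{fail}
\bigl|\mu(C_j\cap S_j)-\mu(C_j\mid D_j)\,\mu(S_j)\bigr|>\theta_I\,\mu(S_j)+\eta.
\end{equation}
The left side is at most $\mu(S_j)$, so the disjoint sets $S_j$ all have measure greater than $\eta$. Hence, after fewer than $1/\eta$ steps, \eqref{reg} holds for all $C,D,U$.

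If $\mu(R_I)\leq\alpha$ for every $I$, we stop, taking $K=K_t$. Otherwise, choose one $I$ with $\mu(R_I)>\alpha$. For each $J\in\partial I$, split the cells of $\cP_J$ along the $J$-sides of the boxes $U_j$ making up $R_I$. This gives a system $\cP'$ of size at most $K_{t+1}$, with which we begin the next stage.

It remains to bound the number of stages. For every $J$, define
\[e_J=\sum_{C\in\cP_J}\|\chi_C-\E(\chi_C\mid\cP_{<J})\|_{L^2}^2\in[0,1],\qquad v_J=\left\lfloor\frac{e_J}{\alpha\theta_J^2}\right\rfloor.\]
When $|J|\geq|I|$, passing to $\cP'$ leaves $\cP_J$ unchanged and refines $\cP_{<J}$, so $v_J$ does not increase.

We claim that $v_I$ decreases. By Pythagoras' theorem, $e_I$ drops by $\sum_{C\in\cP_I}\|g_C\|_{L^2}^2$, where $g_C=\E(\chi_C\mid\cP'_{<I})-\E(\chi_C\mid\cP_{<I})$. Each $S_j$ is a union of cells of $\cP'_{<I}$ and lies in $D_j$, so $|\int_{S_j}g_{C_j}\,d\mu|$ is the left side of \eqref{fail}. The mean of $g_{C_j}^2$ on $S_j$ is therefore at least $\theta_I^2$. Since the $S_j$ partition $R_I$,
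\[\sum_{C\in\cP_I}\|g_C\|_{L^2}^2\geq\sum_j\int_{S_j}g_{C_j}^2\,d\mu\geq\theta_I^2\,\mu(R_I)>\alpha\theta_I^2,\]
which proves the claim.

List the $v_J$ in a fixed order with larger sets first. The successive stages give a lexicographically decreasing sequence in $\mathbb{N}^{2^n-1}$ whose $t$-th term has entries at most $K_t^2/\alpha^3$. The finite sequences with these two properties form a finitely branching tree which depends only on $n,\alpha,f$. The lexicographic order is a well-order, so the tree has no infinite branch. By K\H{o}nig's lemma it has finite height $t^*$, and we take $K^*=K_{t^*}$.
\end{proof}

\section{The Counting Lemma}\label{sec:count}

In this section we fix $s=2^n$, a real number $0<\gamma\leq16^{-s}$, and a positive integer $K$, and we set
\begin{equation}\label{constants}
\alpha=\gamma^2,\qquad\beta=\frac{\alpha}{4K},\qquad\eta=\gamma\beta^s.
\end{equation}
We also fix an $(\alpha,\eta)$-regular system $\cP$ of size at most $K$, with exceptional sets $R_I$. Let $\cQ$ be the system obtained by cutting these sets out: the cells of $\cQ_I$ are $R_I$ and the sets $C\setminus R_I$ for $C\in\cP_I$, with empty sets omitted.

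\begin{df}
Let $d_I(x)=\mu(\cP_I(x)\mid\cP_{<I}(x))$. We define $Z_I$ to be the $I$-set of those $x$ satisfying at least one of the following:
\begin{itemize}
\item[(a)] $x\in R_I$;
\item[(b)] $d_I(x)<2\theta_I$;
\item[(c)] $\mu(R_I\mid\cQ_{<I}(x))>\gamma$.
\end{itemize}
\end{df}

\begin{lemma}\label{small}
For every $I$, $\mu(Z_I)\leq2\gamma$.
\end{lemma}
\begin{proof}
Condition (a) holds on a set of measure at most $\alpha$. Condition (b) holds on a set of measure at most $\sum_{C\in\cP_I}\sum_{D\in\cP_{<I}}2\theta_I\mu(D)=2\alpha$. The cells on which (c) holds have total measure at most $\mu(R_I)/\gamma\leq\gamma$. Finally, $3\alpha\leq\gamma$.
\end{proof}

A \emph{complex} is a family $\cH$ of nonempty subsets of $[1,n]$ such that $\partial I\subseteq\cH$ whenever $I\in\cH$.

\begin{lemma}\label{counting}
Suppose that $\cH$ is a complex and $x\in X\setminus\bigcup_{I\in\cH}Z_I$. Then $\mu(\bigcap_{I\in\cH}\cP_I(x))\geq\beta^s$.
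\end{lemma}
\begin{proof}
For $I\in\cH$, write $Q_I=\cQ_I(x)$ and $d_I=d_I(x)$. Since (a) and (b) fail, we have $Q_I=\cP_I(x)\setminus R_I$ and $d_I\geq2\theta_I\geq8\beta$. Lemma \ref{slice} then gives
\begin{equation}\label{step}
\tfrac12d_I\,\mu(U\setminus R_I)-\eta\ \leq\ \mu(U\cap Q_I)\ \leq\ \tfrac32d_I\,\mu(U)+\eta
\end{equation}
whenever $U\subseteq\cP_{<I}(x)$ is a finite intersection of $J$-sets with $J\not\supseteq I$.

For each complex $\cG\subseteq\cH$, let $T_\cG=\bigcap_{I\in\cG}Q_I$. We show by induction on $m=|\cG|$ that:
\begin{enumerate}
\item $\mu(T_\cG)\geq\beta^m$;
\item $\mu(T_\cG\cap R_J)\leq16^m\gamma\,\mu(T_\cG)$ for every $J\in\cH$ with $\partial J\subseteq\cG$.
\end{enumerate}
The lemma follows from (1) with $\cG=\cH$.

Two cases of (2) are immediate. If $J\in\cG$, then $T_\cG\cap R_J$ is empty. If $\cG=\partial J$, then $T_\cG=\cQ_{<J}(x)$, and (2) holds because (c) fails. Since $T_\emptyset=X$, this settles $m=0$.

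Now let $m>0$ and let $I$ be any maximal member of $\cG$. Put
\[T'=T_{\cG\setminus\{I\}},\qquad p=d_I\,\mu(T').\]
By the inductive hypothesis (1), $p\geq8\beta^m$, and so $\eta\leq\gamma p/8$. By the inductive hypothesis (2) with $J=I$, and since $16^{m-1}\gamma\leq1/2$, we have $\mu(T'\setminus R_I)\geq\mu(T')/2$. The complex $\cG\setminus\{I\}$ includes $\partial I$ and has no member containing $I$, so \eqref{step} applies to $U=T'$ and yields
\begin{equation}\label{lower}
\mu(T_\cG)\geq p/4-\eta\geq p/8\geq\beta^m.
\end{equation}
This proves (1).

In the remaining case of (2), we have $J\notin\cG$ and $\partial J\subsetneq\cG$. Some member of $\cG$ is then not a subset of $J$, so we may choose the maximal member $I$ above with $I\not\subseteq J$. Now $\partial J\subseteq\cG\setminus\{I\}$, and \eqref{step} applies to $U=T'\cap R_J$. Using the inductive hypothesis (2) and then \eqref{lower}, we obtain
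\[\mu(T_\cG\cap R_J)\leq\tfrac32\cdot16^{m-1}\gamma p+\eta\leq2\cdot16^{m-1}\gamma p\leq16^m\gamma\,\mu(T_\cG).\qedhere\]
\end{proof}

\section{Hypergraph Removal}\label{sec:removal}

\begin{thm}\label{removal}
For every $\epsilon>0$ there is a $\delta_0=\delta_0(n,\epsilon)>0$ with the following property. Let $\cI$ be a family of nonempty subsets of $[1,n]$, and let $A_I$ be an $I$-set for each $I\in\cI$. If $\mu(\bigcap_{I\in\cI}A_I)<\delta_0$, then there are $I$-sets $B_I\subseteq A_I$ such that $\mu(A_I\setminus B_I)\leq\epsilon$ and $\bigcap_{I\in\cI}B_I=\emptyset$.
\end{thm}
\begin{proof}
Let $s=2^n$ and $\gamma=\min\{16^{-s},\epsilon/(2s)\}$. In accordance with \eqref{constants}, let $\alpha=\gamma^2$ and $f(K)=\gamma\,(\alpha/(4K))^s$. Take $K^*$ from Lemma \ref{regularity} and set $\delta_0=(\alpha/(4K^*))^s$.

Apply that lemma to the system which divides $X$ into $A_I$ and its complement for $I\in\cI$, and is trivial for all other $I$. We obtain a refinement $\cP$ to which Section \ref{sec:count} applies, with $\beta^s\geq\delta_0$. Define
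\[B_I=A_I\setminus\bigcup_{J\subseteq I}Z_J.\]
By Lemma \ref{small}, $\mu(A_I\setminus B_I)\leq2s\gamma\leq\epsilon$.

Suppose $x\in\bigcap_{I\in\cI}B_I$. Then $\cP_I(x)\subseteq A_I$ for each $I\in\cI$, and Lemma \ref{counting} applies to $x$ and the complex of all nonempty subsets of members of $\cI$. Hence $\mu(\bigcap_{I\in\cI}A_I)\geq\beta^s\geq\delta_0$, a contradiction.
\end{proof}

\subsection{Finite Hypergraphs}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $W$ with $[1,n]$, let $\delta_0=\delta_0(n,2^{-n}\epsilon)$, and choose $\delta>0$ with $n!\,\delta+n^2\delta^{1/n}<\delta_0$. If $(V,E)$ contains no copy of $(W,F)$ there is nothing to do, so we may assume $\delta|V|^n\geq1$.

For $I\in F$, let $A_I=\{x\in V^n:\{x_i:i\in I\}\in E\}$. A tuple in $\bigcap_{I\in F}A_I$ either enumerates a copy of $(W,F)$ or has a repeated entry, so
\[\mu\Bigl(\bigcap_{I\in F}A_I\Bigr)\leq n!\,\delta+\frac{n^2}{|V|}<\delta_0.\]
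Take the sets $B_I$ given by Theorem \ref{removal}, and delete every edge of the form $\{x_i:i\in I\}$ with $I\in F$ and $x\in A_I\setminus B_I$. At most $|F|2^{-n}\epsilon|V|^k\leq\epsilon|V|^k$ edges are deleted. A surviving copy would give a tuple in $\bigcap_{I\in F}B_I$, which is empty.
\end{proof}

\subsection{Measured Structures}\label{sec:measured}

We need only the following parts of the definitions in \cite{GT}. A \emph{measured structure} $\N$ carries a measure on each power of its universe $N$, such that definable sets are measurable and Fubini's theorem holds.\footnote{In \cite{GT} the Fubini property is stated for the division of a tuple into an initial and a final segment. This makes the measure on definable sets of pairs symmetric. Integrating over the coordinates before and after an adjacent pair then gives invariance under adjacent transpositions, so the property holds for definable sets under any division of the coordinates.} As is implicit in \cite[Section 7.3]{GT}, we take these to be probability measures. Formulas are those of approximate measure logic, which adds to first-order logic a constructor $m_{\vec x}<q.\varphi$ for rational $q\geq0$, together with a non-strict variant. This formula is true if $\varphi$ defines a set of measure less than $q$, and false if $\varphi$ defines a set of measure greater than $q$. Elementary substructures preserve the truth of all formulas of this logic.

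For $M\subseteq N$, let $\B^0_{n,I}(M)$ be the algebra of subsets of $N^n$ defined by formulas in the variables $x_I$ with parameters from $M$, and let $\B_{n,I}(M)$ be the $\sigma$-algebra it generates. We state the infinitary removal theorem of \cite{GT} in contrapositive form; the members of $\cI$ need not have equal size.

\begin{cor}\label{infinitary}
Let $\N$ be a measured structure and $\M$ an elementary substructure with universe $M$. Suppose that $A_I\in\B_{n,I}(M)$ for $I\in\cI$ and $\mu(\bigcap_{I\in\cI}A_I)=0$. Then for every $\delta>0$ there are $B_I\in\B^0_{n,I}(M)$ with $\mu(A_I\setminus B_I)<\delta$ and $\bigcap_{I\in\cI}B_I=\emptyset$.
\end{cor}
\begin{proof}
Fix a rational $q$ with $0<q<\delta/2$, and let $\delta_0=\delta_0(n,q/2)$. An algebra is dense in measure in the $\sigma$-algebra it generates, so there are $A'_I\in\B^0_{n,I}(M)$ with $\mu(A_I\triangle A'_I)<\min\{q,2^{-n}\delta_0\}$. Then $\mu(\bigcap_{I\in\cI}A'_I)<\delta_0$.

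By Theorem \ref{removal} with $V=N$, there are formulas $\varphi_I(x_I,\vec y)$ such that some tuple $\vec b$ from $N$ satisfies
\[\Bigl(\neg\exists\vec x\bigwedge_{I\in\cI}\varphi_I(x_I,\vec y)\Bigr)\wedge\bigwedge_{I\in\cI}m_{\vec x}<q.\bigl(\vec x\in A'_I\wedge\neg\varphi_I(x_I,\vec y)\bigr).\]
The parameters of this formula lie in $M$, so by elementarity it is also satisfied in $\N$ by a tuple $\vec c$ from $M$. The sets $B_I\in\B^0_{n,I}(M)$ defined by $\varphi_I(x_I,\vec c)$ have empty intersection, and
\[\mu(A_I\setminus B_I)\leq\mu(A_I\setminus A'_I)+\mu(A'_I\setminus B_I)\leq2q<\delta.\qedhere\]
\end{proof}

\begin{rmk}
Lemma \ref{slice} holds equally for a product $V_1\times\cdots\times V_n$ of finite probability spaces, and nothing else in the proof of Theorem \ref{removal} uses the form of $\mu$. That theorem therefore holds for partite hypergraphs with weighted vertices, with the same $\delta_0$.
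\end{rmk}

\end{document}
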